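\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\br}[1]{\lfloor #1\rfloor}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\red}{\to^{*}}
\newcommand{\imp}[2]{\smallskip\noindent #1 $\Longrightarrow$ #2.}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}

\title{Differential Type Operators and a Normal Form Homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In their work on Rota's classification problem, Guo, Sit and Zhang characterized the operator identities of differential type in three ways: by convergent rewriting, by Gr\"obner-Shirshov bases, and by the shape of the free algebra. We give a short, self-contained proof over any commutative ring. Each condition is shown to say that one homomorphism kills the defining relations, and the only substantial step is an induction with two cases. Neither the Composition-Diamond lemma nor Newman's lemma is used. The original statement needs corrections concerning the monomial order and the unit. We make them and show by examples that they are needed.
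\end{abstract}

\noindent{\it Key words:} Rota's Problem; differential type operators; rewriting systems; Gr\"obner-Shirshov bases; free objects.

\section{Introduction}

Several classical operators are determined by what they do to a product:
\begin{align*}
\text{endomorphism}\qquad \delta(xy)&=\delta(x)\delta(y),\\
\text{derivation}\qquad \delta(xy)&=\delta(x)y+x\delta(y),\\
\text{derivation of weight }\lambda\qquad \delta(xy)&=\delta(x)y+x\delta(y)+\lambda\delta(x)\delta(y).
\end{align*}
\citet{Ro} asked which identities a linear operator on an associative algebra can satisfy. Among the identities $\delta(xy)=N(x,y)$, \citet{GSZ} singled out those of \emph{differential type}, for which $N(uv,w)-N(u,vw)$ rewrites to zero. Their main result, Theorem~5.7,\footnote{Numbers and wording refer to the arXiv version of that paper.} says that this is equivalent to each of the following: the rewriting system is convergent; the instances of the identity form a Gr\"obner-Shirshov basis; the free algebra is a noncommutative differential polynomial algebra.

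For derivations of weight $\lambda$, the free algebra is due to \citet{GK} and the Gr\"obner-Shirshov basis to \citet{BCQ}. The link between convergence and Gr\"obner-Shirshov bases was later extended to general operator identities \citep{GG} and to Lie algebras \citep{ZGG}, and operated rewriting has been recast in terms of polygraphs \citep{LM}. See \citet{GGZ} for a survey.

\subsection{Our approach}

The original proof first establishes a Composition-Diamond lemma by examining separated, overlapping and nested subwords. It examines these positions again to obtain local confluence, applies Newman's lemma, and then computes the compositions. The later treatments known to us also work with compositions or local branchings.

We start from the candidate free algebra instead. Whether or not $N$ is of differential type, the recursion of Guo, Sit and Zhang defines an operator $d$ on the span $A$ of the reduced words. Evaluation in $(A,d)$ is a homomorphism $\nu$ of operated algebras. Its kernel is therefore an operated ideal, so a relation killed by $\nu$ is killed in every context. As a result we never compare the positions of two subwords.

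Building the structure directly on normal forms is the device of \citet{vdW}. A linear normal form map and an induction along a monomial order are central to \citet{Be}, and \citet{GK} construct their derivation by recursion. What we add is the use of multiplicativity and operator compatibility of $\nu$ to obtain the whole equivalence from one short induction.

\subsection{The statement to be proved}

Write $\br{\ }$ for the operator and $t'=\br t$. Three points in the original statement need attention.

\emph{The order.} The lexicographic order used there is not a well-order, since $z'>zz'>zzz'>\cdots$. We prove the theorem for \emph{every} monomial order in which $\br{uv}$ exceeds the terms of $N(u,v)$, and we construct such an order.

\emph{The unit.} The rewriting rules and the Gr\"obner-Shirshov basis impose the identity only on nonunit arguments, and the free algebra must be understood in the same way. Otherwise the assertion fails for $N=xy$, where $y=1$ forces $z'=z$. Corollary~\ref{co:unit} gives the unitary version.

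\emph{The element $\br1$.} Guo, Sit and Zhang describe reduced expressions as polynomials in $x,x',x'',\dots,y,y',y'',\dots$, but they also apply their theorem to a list of identities some of which contain $\br1$. We cover both uses by allowing any $N$ such that
\begin{center}
(A) \ $\br1$ does not occur in $N$, \qquad or \qquad (B) \ neither $x''$ nor $y''$ occurs in $N$.
\end{center}
For every other $N$ no order of the above kind exists (Proposition~\ref{pp:sharp}), and the equivalence can fail over any base ring (Example~\ref{ex:false}).

\medskip
Section~\ref{sec:def} contains the definitions and Section~\ref{sec:ord} the order. The theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:hyp}, which the proof does not use, discusses the hypotheses.

\section{Operator identities}\label{sec:def}

Throughout, $\bfk$ is a nonzero commutative unitary ring. An {\bf operated algebra} is an associative $\bfk$-algebra with a linear operator. An {\bf operated ideal} is an ideal stable under the operator.

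\subsection{Bracketed words}

Let $Z$ be a set. A {\bf word} is a string on $Z\cup\{\lfloor,\rfloor\}$ whose brackets are balanced. The words form a monoid $\M=\M(Z)$, and $F=\bfk\M$ with the operator $\br{\ }$ is the free unitary operated algebra on $Z$ \citep{Gu}. Each word is uniquely a product of {\bf indecomposable} words, that is, of elements of $Z$ and words $\br t$. The number of factors is its {\bf breadth} $|w|$.

Put $e=\br1$. Following \citet{QQZ}, we treat $e$ as one more generator and call the elements of $Z\cup\{e\}$ {\bf letters}. The set $\M_+=\M\setminus\{1\}$ is freely built from the letters by products and brackets. Thus $F_+=\bfk\M_+$ is the free nonunitary operated algebra on $Z\cup\{e\}$.

A {\bf context} $q$ is a word on $Z\cup\{\star\}$ with exactly one $\star$. Substituting $f\in F$ for $\star$ gives $q|_f$, which is linear in $f$. A word $t$ is called a {\bf subword} of $q|_t$.

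A word is {\bf reduced} if it has no subword $\br{uv}$ with $u,v\in\M_+$. Write $t^{(n)}$ for $t$ inside $n$ pairs of brackets, and put $\Delta(Y)=\{z^{(n)}\mid z\in Y,\ n\geq0\}$. The reduced words are the products of elements of $\Delta=\Delta(Z\cup\{e\})$. They span the subalgebra $A=\bfk\langle\Delta\rangle$ of $F$. Let $A_+=A\cap F_+$.

\subsection{The four notions}

Fix $\phi(x,y)=\br{xy}-N(x,y)$, where $N$ is a linear combination of reduced words on $\{x,y\}$, each containing $x$ once and $y$ once. In the terminology of \citet{GSZ}, $N$ is totally linear and in differentially reduced form. Both $N$ and $\phi$ are bilinear. Let
\[
S=\{\phi(u,v)\mid u,v\in\M_+\}.
\]
The operated ideal $I\subseteq F_+$ generated by $S$ is spanned by the elements $q|_s$ with $s\in S$.

\begin{defn}
The rewriting system $\Sigma_\phi$ consists of the steps $f\to f-c\,q|_{\phi(u,v)}$, where $u,v\in\M_+$ and $c\neq0$ is the coefficient of $q|_{\br{uv}}$ in $f$. We write $\red$ for a finite, possibly empty, sequence of steps. The system is {\bf convergent} if it has no infinite sequence of steps (termination) and any two elements obtained from the same element rewrite to a common element (confluence).
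\end{defn}

\begin{defn}
For $u,v,w\in\M_+$ put
\begin{equation}\label{eq:D}
D(u,v,w)=N(uv,w)-N(u,vw)=\phi(u,vw)-\phi(uv,w).
\end{equation}
We say that $\phi$ is {\bf of differential type on $Z$} if $D(u,v,w)\red0$ for all $u,v,w\in\M_+$, and {\bf of differential type} if this holds for every $Z$.
\end{defn}

\begin{defn}
A {\bf monomial order} is a well-order on $\M$, with least element $1$, such that $u<v$ implies $q|_u<q|_v$ for all contexts $q$. It is {\bf admissible} if $m(u,v)<\br{uv}$ for every monomial $m$ of $N$ and all $u,v\in\M_+$.

Given an admissible order, let $\bar f$ denote the leading word of $f$. For $W\in\M$, let $I_{<W}$ be the span of the $q|_s$ with $s\in S$ and $q|_{\bar s}<W$. The {\bf compositions at $W$} of $f,g\in S$ are the elements $f-q|_g$ with $W=\bar f=q|_{\bar g}$, and the elements $fr-tg$ with $r,t\in\M$, $W=\bar fr=t\bar g$ and $|W|<|\bar f|+|\bar g|$. The set $S$ is a {\bf Gr\"obner-Shirshov basis} if, for all $W$, every composition at $W$ lies in $I_{<W}$.
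\end{defn}

\begin{defn}
A {\bf $\phi$-algebra} is an operated algebra, not required to have a unit, with a marked element serving as the value of $e$, on which $\phi$ vanishes identically. Morphisms preserve the marked element.
\end{defn}

By bilinearity, $F_+/I$ is the free $\phi$-algebra on $Z$. In case (A) the marked element does not enter the identity, and $e$ is just another free generator.

\section{Monomial orders and rewriting}\label{sec:ord}

We obtain the order from weights, in the manner of the monotone interpretations of term rewriting \citep[Chapter~5]{BN}.

\begin{lemma}\label{lem:order}
If $N$ satisfies {\rm(A)} or {\rm(B)}, then $\M$ has an admissible order.
\end{lemma}

\begin{proof}
Well-order $Z\cup\{\lfloor,\rfloor\}$, and let $\prec$ compare strings first by length and then lexicographically. Fix an integer $C\geq2$ exceeding the number of bracket pairs in each monomial of $N$. Define a weight on $\M_+$, additive on products, by
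\[
\begin{array}{lll}
\text{in case (A):}& \wt(\text{letter})=(1,0),& \wt\br t=(n,h+C^n)\ \text{ if }\wt t=(n,h);\\[2pt]
\text{in case (B):}& \wt(\text{letter})=1,& \wt\br t=(\wt t)^C.
\end{array}
\]
Here $t\in\M_+$, and pairs are ordered lexicographically. Put $1$ first, compare the other words by weight, and break ties by $\prec$. This is a well-order.

Bracketing, and multiplying by a fixed word on either side, preserve $\prec$ and act on weights by strictly increasing maps. So they preserve $<$ on $\M_+$. They also preserve an inequality $1<v$: we have $t<tv$ and $t<vt$, while $e<\br v$ because $e$ has the least weight and is shorter. Every context is a composite of these operations, so the order is monomial.

Let $m$ be a monomial of $N$. In case (A), $m(u,v)$ is $u^{(i)}v^{(j)}$ or $v^{(j)}u^{(i)}$ with $i+j<C$. If $n,p\geq1$ are the first components of $\wt u$ and $\wt v$, then $iC^n+jC^p<C^{n+p}$, which gives $\wt m(u,v)<\wt\br{uv}$. In case (B), the factors of $m(u,v)$ are $u$ or $u'$, $v$ or $v'$, and fewer than $C$ words $e^{(i)}$, each of weight $1$. Hence
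\[
\wt m(u,v)<(\wt u)^C+(\wt v)^C+C\leq(\wt u+\wt v)^C=\wt\br{uv}.\qedhere
\]
\end{proof}

Until the end of Section~\ref{sec:main}, fix any admissible order. A rewriting step then replaces one monomial by a combination of smaller ones.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item A proper subword of a word is smaller than that word.
\item $\Sigma_\phi$ terminates. Hence every $f\in F$ rewrites to an element of $A$.
\item If $f\red0$ and all monomials of $f$ are smaller than $W$, then $f\in I_{<W}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $q|_t<t$, repeated substitution into $q$ gives an infinite descending chain.

(2) Suppose $f_0\to f_1\to\cdots$ is infinite, with $w=\bar f_0$ as small as possible. If some step rewrites $w$, discard everything up to that step. If none does, delete the common term in $w$ from every $f_i$. Either way we get an infinite sequence with a smaller leading word, a contradiction.

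(3) The element $f$ is the sum of the terms $c\,q|_{\phi(u,v)}$ subtracted along the way, and each rewritten word $q|_{\br{uv}}$ is smaller than $W$.
\end{proof}

\section{Differential type operators, convergence and Gr\"obner-Shirshov bases}\label{sec:main}

For a linear operator $d$ on $A$, write $N_d$ and $\phi_d$ for $N$ and $\phi$ evaluated in the operated algebra $(A,d)$.

\begin{prop}\label{pp:nu}
There is a unique linear operator $d$ on $A$ such that
\begin{equation}\label{eq:d}
d(1)=e,\qquad d(a)=a',\qquad d(av)=N_d(a,v)
\end{equation}
for all $a\in\Delta$ and all reduced words $v\neq1$. The morphism of operated algebras $\nu:F\to(A,d)$ that fixes $Z$ is the identity on $A$. It sends each $w\in\M_+$ to a combination of nonunit reduced words $\leq w$.
\end{prop}

\begin{proof}
Define a linear map $\nu:F\to A$ by recursion along the order. If $w$ is reduced, put $\nu(w)=w$. Otherwise put
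\begin{equation}\label{eq:nu}
\nu(w)=\begin{cases}
\nu(w_1)\cdots\nu(w_n)&\text{if $w=w_1\cdots w_n$ with $n\geq2$ and $w_i$ indecomposable},\\
\nu(\br{\nu(t)})&\text{if $w=\br t$ with $t$ not reduced},\\
\nu(N(a,v))&\text{if $w=\br{av}$ with $a\in\Delta$ and $v\neq1$ reduced}.
\end{cases}
\end{equation}
Assume the last assertion of the proposition below $w$. On the right, $\nu$ is then applied only to nonunit words smaller than $w$. For the $w_i$ and $t$ this is Lemma~\ref{lem:basic}(1). The monomials of $\nu(t)$ are reduced and $\leq t$, hence $<t$. For $N(a,v)$ it is admissibility. So $\nu(w)$ is defined and satisfies the last assertion too.

By the first line of Eq.~\eqref{eq:nu}, $\nu$ is multiplicative. Put $d(f)=\nu(\br f)$ for $f\in A$. Then $\nu(\br t)=d(\nu(t))$ for every word $t$, trivially if $t$ is reduced and by the second line if not. So $\nu$ is a morphism. The first two equations in Eq.~\eqref{eq:d} are clear, and the third line gives the last.

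Conversely, for any solution $d$ of Eq.~\eqref{eq:d}, the morphism $F\to(A,d)$ fixing $Z$ fixes $A$ and obeys Eq.~\eqref{eq:nu}. It therefore equals $\nu$, and this determines $d$.
\end{proof}

\begin{theorem}[{\citealp[Theorem~5.7]{GSZ}}, corrected]\label{thm:main}
Let $N$ satisfy {\rm(A)} or {\rm(B)}. For every set $Z$ and every admissible order on $\M(Z)$, the following are equivalent.
\begin{enumerate}
\item $\phi$ is of differential type on $Z$.
\item $\Sigma_\phi$ is convergent.
\item $S$ is a Gr\"obner-Shirshov basis in $F$.
\item $(A_+,d)$, with $d$ given by Eq.~\eqref{eq:d}, is the free $\phi$-algebra on $Z$.
\end{enumerate}
In particular, $\phi$ is of differential type if and only if any one of {\rm(2)}, {\rm(3)}, {\rm(4)} holds for all $Z$.
\end{theorem}

Since $F=\bfk\oplus F_+$, one consequence can be read off at once.

\begin{coro}
Under these conditions the reduced words form a $\bfk$-basis of $F/I$.
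\end{coro}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We add two statements to the list:
\begin{enumerate}\setcounter{enumi}{4}
\item $D(u,v,w)\in I_{<\br{uvw}}$ for all $u,v,w\in\M_+$.
\item $\nu(S)=0$.
\end{enumerate}

\imp{(2)}{(1)} Rewrite the word $\br{uvw}$ in $\phi(u,vw)$. The splitting $u\cdot vw$ gives $0$, and the splitting $uv\cdot w$ gives $D(u,v,w)$. Since $0$ cannot be rewritten, confluence yields $D(u,v,w)\red0$.

\imp{(1)}{(5)} The monomials of $D(u,v,w)$ are smaller than $\br{uvw}$, so Lemma~\ref{lem:basic}(3) applies.

\imp{(3)}{(5)} By Eq.~\eqref{eq:D}, $D(u,v,w)$ is a composition at $\br{uvw}$, with $q=\star$.

\imp{(5)}{(6)} We prove $\nu(\phi(u,v))=0$ by induction on $W=\br{uv}$. If $s\in S$ and $q|_{\bar s}<W$, then $\bar s<W$ by Lemma~\ref{lem:basic}(1), so $\nu(s)=0$. As $\ker\nu$ is an operated ideal, it follows that $\nu(I_{<W})=0$.

{\bf Case I.} The word $uv$ is not reduced. Since $\nu$ is a morphism and $\nu\circ\nu=\nu$,
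\[
\nu(\phi(u,v))=\phi_d(\nu u,\nu v)=\nu(\phi(\nu u,\nu v)).
\]
By bilinearity, $\phi(\nu u,\nu v)$ is a combination of elements $\phi(r,t)$ with $r\leq u$ and $t\leq v$ nonunit and reduced. As $rt$ is reduced, $rt<uv$. So these elements lie in $I_{<W}$, and $\nu$ kills them.

{\bf Case II.} The word $uv$ is reduced. Write $u=at$ with $a\in\Delta$. By Eq.~\eqref{eq:d}, $\nu$ kills $\phi(a,tv)$. If $t=1$ we are done. Otherwise $\phi(u,v)=\phi(a,tv)-D(a,t,v)$, and $D(a,t,v)\in I_{<W}$ by (5).

\imp{(6)}{(2), (3), (4)} Now $\nu(I)=0$, so rewriting does not change the value of $\nu$. Every $f$ rewrites to an element of $A$, where $\nu$ is the identity. Hence
\begin{equation}\label{eq:nf}
f\red\nu(f)\qquad\text{for all }f\in F.
\end{equation}
Everything obtained from $f$ thus rewrites to $\nu(f)$, which with Lemma~\ref{lem:basic}(2) gives (2). A composition at $W$ lies in $I$, so it rewrites to $0$ by Eq.~\eqref{eq:nf}. Its monomials are smaller than $W$, so Lemma~\ref{lem:basic}(3) gives (3). Finally, Eq.~\eqref{eq:nf} shows that $f-\nu(f)\in I$, whence $\ker\nu=I$. So $\nu$ induces an isomorphism $F_+/I\cong(A_+,d)$ fixing the letters, which is (4).

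\imp{(4)}{(6)} As $(A_+,d)$ satisfies $\phi$, we have $\nu(\phi(u,v))=\phi_d(\nu u,\nu v)=0$.
\end{proof}

\section{The role of the hypotheses}\label{sec:hyp}

\subsection{Unitary algebras}

\begin{coro}\label{co:unit}
Assume {\rm(A)}. Let $c\in\bfk$ be such that $N(x,1)$ and $N(1,x)$ both become $x'$ when each $1^{(n)}$ is replaced by $c^n$. Give $\bfk\langle\Delta(Z)\rangle$ the operator defined by Eq.~\eqref{eq:d} on nonunit words and by $d(1)=c$. Then $\phi$ is of differential type if and only if, for all $Z$, this algebra is free on $Z$ among the unitary operated algebras $(R,\delta)$ that satisfy $\phi$ and $\delta(1)=c$.
\end{coro}

\begin{proof}
Under (A), $e$ is an ordinary generator. If $\phi$ is of differential type, Theorem~\ref{thm:main} therefore says that, for any $Z$, the nonunit words of $\bfk\langle\Delta(Z)\rangle$ span the free nonunitary operated algebra on $Z$ satisfying $\phi$. Adjoin $1$. By the hypothesis on $c$, the identity still holds when an argument is $1$, and morphisms to $R$ extend uniquely by $1\mapsto1$.

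Conversely, the assertion for the generating set $Z\cup\{e\}$ shows that $(A_+,d)$ satisfies $\phi$. This gives statement (6) above.
\end{proof}

For derivations of weight $\lambda$ take $c=0$, and for endomorphisms take $c=1$. The corollary includes every instance of (A) in which the original, unitary wording of (4) is true. Indeed, suppose that $\bfk\langle\Delta(Z)\rangle$, with some value of $d(1)$, is the free unitary algebra satisfying $\phi$ for all $Z$. Taking $Z=\emptyset$ shows that $\delta(1)$ is the same scalar $c$ in all unitary algebras satisfying $\phi$. Taking $Z=\{x\}$ shows that $c$ meets the hypothesis.

\subsection{Identities outside (A) and (B)}

\begin{prop}\label{pp:sharp}
If $N$ satisfies neither {\rm(A)} nor {\rm(B)}, then there is no admissible order.
\end{prop}

\begin{proof}
Some monomial $m$ of $N$ contains $e$, and so has breadth at least $3$. Some monomial contains $x''$ or $y''$; by symmetry, say $x''$. Given an admissible order, let $\br{uvw}$ be the least word of this form with $u,v,w\in\M_+$. It exceeds a word containing $(uv)''$, so $\br{uvw}>\br{\br{uv}}>\br{m(u,v)}$. The last word has the same form, a contradiction.
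\end{proof}

The next example shows that the obstruction is not only a matter of orders.

\begin{exam}\label{ex:false}
Let $N=ee\,(x''y''-y''x'')$. Then $\phi$ is of differential type, but $\Sigma_\phi$ does not terminate. So (1) does not imply (2).

For $t,u,v\in\M_+$, call $\br{ee}$, $\br{eet}$ and $(uv)''$ subwords of type $1$, $2$ and $3$ respectively. If a word has such a subword, its \emph{level} is the least type that occurs. The steps
\[
\br{e\cdot e}\to N(e,e)=0,\qquad \br{ee\cdot t}\to N(ee,t),\qquad (uv)''\to\br{N(u,v)}
\]
turn a word of level $i$ into a combination, possibly empty, of words of lower level. Treating the highest level first, we can rewrite any combination of such words to $0$. Each monomial of $D(u,v,w)$ contains $(uv)''$ or $(vw)''$, so $\phi$ is of differential type.

On the other hand, for $u\neq v$ we have
\begin{align*}
(uv)''&\to\br{ee\,u''v''}-\br{ee\,v''u''},\\
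\br{ee\cdot u''v''}&\to ee\,(ee)''(u''v'')''-ee\,(u''v'')''(ee)''.
\end{align*}
In each line the two words on the right are distinct. Those in the second line contain $(u''v'')''$, and $u''\neq v''$. Starting from $(ee')''$, we can thus keep rewriting the first word just produced. The new words are longer than all earlier ones, so they never cancel and the sequence is infinite.
\end{exam}

\subsection{An identity of higher order}

Case (A) contains identities of differential type that are not covered by (B).

\begin{exam}\label{ex:high}
Let $N=[x'',y''']+[y'',x''']$, where $[a,b]=ab-ba$. For $a,b\in\Delta$, the element $d(ab)=N(a,b)$ is symmetric in $a$ and $b$, so $d[a,b]=0$. It is also a sum of commutators of elements of $\Delta$, so $d^2(ab)=0$. By Eq.~\eqref{eq:d} and induction on the breadth, $d$ kills every reduced word of breadth at least $3$. Hence $d^2$ kills those of breadth at least $2$.

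For nonunit reduced words $u,v$, both sides of $d(uv)=N_d(u,v)$ therefore vanish unless $u,v\in\Delta$, and in that case they agree. Statement (6) follows, so $\phi$ is of differential type. No identity in the list of \citet[Conjecture~4.7]{GSZ} contains $x''$, so that conjecture is false as stated.
\end{exam}

\section{Summary and outlook}

The four conditions of Guo, Sit and Zhang all say that the homomorphism $\nu$ kills the relations. The proof applies whenever an admissible order exists, which happens exactly in cases (A) and (B). Outside these cases the equivalence fails in general, and we have not determined which of the separate implications survive. Example~\ref{ex:high} shows that a classification of differential type identities must also account for iterated operators.

\end{document}
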